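\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\loc}{\mathrm{loc}}

\title{Fresnel integrals and the unitary inversion operator\\
for the minimal representation of $O(p,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimal representation of $O(p,q)$, $p+q$ even, has a Schr\"odinger
model on the $L^2$-space of an isotropic cone. Kobayashi and Mano proved
that the conformal inversion acts there by an integral operator whose
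kernel is a Bessel distribution. We give a short proof of their theorem,
for all signatures and with the exact constant. On the cone, the product
of a plane wave and an imaginary Gaussian is a translate of that Gaussian.
This turns the definition of the operator into an integral along a null
line, which is then evaluated by Bessel functions of order zero. The same
Gaussians give the regularity of the Radon transform that is needed to
define the kernel.
\end{abstract}

\section{Introduction}

This article concerns the geometric analysis of the minimal representation
$\pi$ of $G=O(p,q)$, as developed by Kobayashi--{\O}rsted \cite{KO} and
Kobayashi--Mano \cite{KM}. In the Schr\"odinger model, a maximal parabolic
subgroup acts by linear changes of variables and by multiplications. This
subgroup and one involution $w_0$ generate $G$. The \emph{unitary inversion
operator} $\pi(w_0)$ therefore has the role that the Euclidean Fourier
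transform has in the Weil representation. Its kernel is the main result of
\cite{KM}, and our aim is to derive that kernel directly from the
definition of $\pi$.

\subsection{The isotropic cone and Bessel distributions}

Throughout, $p,q\ge2$ and $p+q\ge6$ is even. We put
\[
 n:=p+q-2,\qquad m:=\frac{p+q-6}{2}=\frac n2-2,\qquad d:=\frac{p-q}{2}.
\]
Let $\langle\ ,\ \rangle$ be the positive definite standard inner product on
$\R^n$. For $x=(x',x'')\in\R^{p-1}\oplus\R^{q-1}$ we set $x^*:=(x',-x'')$ and
$Q(x):=\langle x,x^*\rangle$. The isotropic cone
\[
 C:=\{x\in\R^n\setminus\{0\}:Q(x)=0\}
\]
carries the measure $d\mu=\delta(Q)$. The representation $\pi$ on
$L^2(C)=L^2(C,d\mu)$ is recalled in Section \ref{sec:models}.

The \emph{Bessel distributions} on $\R$ are the following
\cite[\S1.3]{KM}. The function $\Phi_m^+(t)$ equals
$(2t)^{-m/2}J_m(2\sqrt{2t})$ for $t>0$ and vanishes for $t<0$. Next,
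\begin{equation}\label{eq:Psi+}
 \Psi_m^+(t):=\Phi_m^+(t)-\sum_{k=1}^m\frac{(-1)^{k-1}}{2^k(m-k)!}\,
 \delta^{(k-1)}(t).
\end{equation}
Finally, $\Psi_m$ is given away from the origin by
\begin{equation}\label{eq:Psi}
 \Psi_m(t):=\begin{cases}
 (2t)^{-m/2}\,Y_m(2\sqrt{2t})&(t>0),\\[.5ex]
 \frac{2(-1)^{m+1}}{\pi}\,|2t|^{-m/2}K_m(2\sqrt{2|t|})&(t<0),
 \end{cases}
\end{equation}
and is regularized at the origin by the condition
\begin{equation}\label{eq:Psireg}
 \Psi_m(t)+\frac1\pi\sum_{k=1}^m\frac{(k-1)!}{2^k(m-k)!}\,t^{-k}
 \in L^1_{\loc}(\R).
\end{equation}
Here $t^{-k}$ is the distribution
$\frac{(-1)^{k-1}}{(k-1)!}(\frac{d}{dt})^k\log|t|$. We set
\[
 c_{p,q}:=\frac{2(-1)^{\frac{(p-1)(p+2)}2}}{\pi^{m+1}},\qquad
 \Phi_{p,q}:=\begin{cases}
 \Phi_m^+&\text{if }\min(p,q)=2,\\
 \Psi_m^+&\text{if $p,q>2$ are even},\\
 \Psi_m&\text{if $p,q>2$ are odd}.
 \end{cases}
\]

\begin{maintheorem}[{Kobayashi--Mano \cite[Theorem 5.1.1]{KM};
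see Theorem \ref{thm:main}}]
Let $w_0:=\operatorname{diag}(I_p,-I_q)$. The unitary operator $\pi(w_0)$ on
$L^2(C)$ has the distribution kernel
\[
 K(x,y)=c_{p,q}\,\Phi_{p,q}(\langle x,y\rangle)\qquad(x,y\in C).
\]
\end{maintheorem}

\subsection{Idea of the proof}

Write $\widehat u$ for the Euclidean Fourier transform of $u\,d\mu$. By
definition, $\pi(w_0)$ acts on $\widehat u$ as a Kelvin transform. The
problem is to get back from $\R^n$ to the cone. We do this in three steps.
\begin{enumerate}
\item[\textbf{A1}] The Fresnel kernels $i^d(R/\pi)^{n/2}e^{-iRQ(x-y)}$ tend to
$\delta(x-y)$ as $R\to\infty$. For $x\in C$ their phase is linear in $x$.
Hence a function on $C$ can be read off from its Fourier transform near
infinity.
\item[\textbf{A2}] For the Kelvin transform of $\widehat u$, this limit involves
only the values of $\widehat u$ on null lines through the origin. It gives
$\pi(w_0)u(x)$ as an integral in one variable (Theorem \ref{thm:line}).
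\item[\textbf{A3}] After $m$ integrations by parts, the kernel of that integral
is a classical integral for $J_0$, $Y_0$ or $K_0$.
\end{enumerate}
From representation theory we use only the construction of $\pi$
(Fact \ref{fact:KO}), which is needed to state the theorem. The other
ingredients are elementary Fourier analysis and textbook formulas for Bessel
functions.

\subsection{Earlier work}

The proof in \cite{KM} expands $\pi(w_0)$ in spherical harmonics. It finds
explicit $K$-finite vectors through Appell's function $F_4$, and uses them
to identify each radial part of $\pi(w_0)$ with a Meijer $G$-transform. It
then matches these transforms with the spectrum of the kernel, by means of
Mellin--Barnes integrals of distributions and a fractional integral of
Gegenbauer polynomials. The case $q=2$ is treated separately, and had been
obtained earlier from a holomorphic semigroup \cite{KM2}. The kernel is
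given a meaning by a theorem of Mano \cite{Ma} on the Radon transform. None
of these steps is used here. Accordingly, we do not reprove the results of
\cite{KM} on $K$-finite vectors and $G$-transforms.

The shape of our intermediate formula, Theorem \ref{thm:line}, is known. It
is the real counterpart of the formula that Gurevich and Kazhdan \cite{GK}
proved over non-archimedean fields. For split groups over any local field,
Getz, Hsu and Leslie \cite{GHL} obtained formulas of this type for the
Fourier transforms of Braverman and Kazhdan, which are defined by normalized
intertwining operators. Getz \cite{Ge} describes the inversion on
$SL_2$-coinvariants of a Weil representation.

The analytic tools also have a history. Step \textbf{A1} is the large-time
asymptotics of the free Schr\"odinger equation \cite[\S IX.7]{RS}.
Recovering a wave from its behavior at null infinity is the principle of
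Friedlander's radiation field \cite{Fr}; for the ultrahyperbolic equation see
Demchenko \cite{De}. Lemma \ref{lem:decay} is a case of Littman's estimate
\cite{Li}, and we include a proof. Our contribution is the passage
\textbf{A1}--\textbf{A2} from the Kelvin transform to the operator on the
cone, and the resulting short proof of the Main Theorem for all $(p,q)$.

\subsection{Organization of this article}

Section \ref{sec:models} recalls the definition of $\pi$. Section
\ref{sec:line} carries out \textbf{A1} and \textbf{A2}, and Section
\ref{sec:main} carries out \textbf{A3}. Two elementary lemmas on Bessel
distributions are proved in the Appendix.

\medskip
\noindent
Notation: $i=\sqrt{-1}$ and
$\widehat\phi(z)=\int\phi(x)e^{-i\langle x,z\rangle}dx$. The symbol $H^s$
denotes the $L^2$-Sobolev space, and $A$ denotes a constant that may change
from line to line.

\section{The conformal model and the $L^2$-model}\label{sec:models}

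Since $Q$ is a submersion on $\R^n\setminus\{0\}$, Lebesgue measure there
decomposes as $dy=d\mu_\sigma(y)\,d\sigma$, where $d\mu_\sigma$ is a measure
on $\{Q=\sigma\}$. By definition $d\mu=d\mu_0$. For
$\phi\in C_0^\infty(\R^n\setminus\{0\})$, the function
$\sigma\mapsto\int\phi\,d\mu_\sigma$ lies in $C_0^\infty(\R)$, and it depends
smoothly on any smooth parameter in $\phi$. Every element of $C_0^\infty(C)$
is the restriction of such a $\phi$.

The measure $d\mu$ is homogeneous of degree $n-2>0$, so restriction maps the
Schwartz space $\mathcal S(\R^n)$ continuously into $L^2(C)$. Thus $v\,d\mu$ is
a tempered distribution for $v\in L^2(C)$. We write its Fourier transform as
\[
 \widehat v(z):=\int_Cv(x)e^{-i\langle x,z\rangle}d\mu(x).
\]

Let $\Xi\subset\R^{p+q}\setminus\{0\}$ be the null cone of the quadratic form
that defines $G$. We put
\[
 \iota:\R^n\to\Xi,\quad z\mapsto\Bigl(1-\frac{Q(z)}4,\ z,\ 1+\frac{Q(z)}4\Bigr),
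 \qquad\qquad \chi(t):=|t|^{-m-1}(\sgn t)^d .
\]
Let $\mathcal V$ be the space of $f\in L^2_{\loc}(\Xi)$ such that
$f(t\xi)=\chi(t)f(\xi)$ for $t\in\R^\times$. The group $G$ acts on $\mathcal V$
by $(\varpi(g)f)(\xi)=f(g^{-1}\xi)$. The Schr\"odinger model is defined as
follows.

\begin{fact}[{\cite[Lemma 2.6 and Theorem 4.9]{KO}}]\label{fact:KO}
For each $v\in L^2(C)$ there is a unique $\mathcal Tv\in\mathcal V$ such that
$\widehat v=(\mathcal Tv)\circ\iota$ as distributions on $\R^n$. The image of
$\mathcal T$ is $G$-stable, and $\pi(g):=\mathcal T^{-1}\varpi(g)\mathcal T$
is an irreducible unitary representation of $G$ on $L^2(C)$.
\end{fact}

In \cite{KO} and \cite[\S\S2.1--2.2]{KM}, the image of $\mathcal T$ is
described as a Hilbert space of solutions of the Yamabe equation on
$S^{p-1}\times S^{q-1}\subset\Xi$. Its norm dominates a multiple of the
$L^2$-norm, so its elements are functions, and we have extended them to $\Xi$
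by homogeneity. Our $\mathcal T$ differs from the one in \cite{KM} by a
constant factor, which does not affect $\pi$.

In particular, $\widehat v$ is a locally square integrable function. For
$Q(z)\ne0$ we have
\[
 w_0\,\iota(z)=\Bigl(1-\frac{Q(z)}4,\ z^*,\ -1-\frac{Q(z)}4\Bigr)
 =-\frac{Q(z)}4\ \iota\Bigl(-\frac{4z^*}{Q(z)}\Bigr).
\]
Hence $v=\pi(w_0)u$ satisfies the Kelvin formula
\begin{equation}\label{eq:kelvin}
 \widehat v(z)=\chi\Bigl(-\frac{Q(z)}4\Bigr)\,
 \widehat u\Bigl(-\frac{4z^*}{Q(z)}\Bigr)\qquad\text{for almost all }z\in\R^n.
\end{equation}

\section{The inversion as an integral along null lines}\label{sec:line}

\subsection{Result of this section}

In this section, an integral over $\R$ in the variable $s$ means the limit
as $T\to\infty$ of the integral over $1/T<|s|<T$.

\begin{theorem}\label{thm:line}
Let $u\in C_0^\infty(C)$. Then
\begin{equation}\label{eq:line}
 \pi(w_0)u(x)=\frac{i^d}{\pi^{m+2}}\int_\R e^{is}\chi(s)\,
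 \widehat u\Bigl(-\frac{2x}s\Bigr)\,ds\qquad(x\in C).
\end{equation}
The integral converges locally uniformly in $x$, so it is a continuous
representative of $\pi(w_0)u$.
\end{theorem}

\begin{remark}
The integrand is $e^{is}(\mathcal Tu)(s,-2x,s)$. The line $s\mapsto(s,-2x,s)$
in $\Xi$ is the image under $w_0$ of the line $s\mapsto(s,-2x^*,-s)$, which
lies at infinity for the chart $\iota$. This is the geometry behind
\textbf{A2}.
\end{remark}

\subsection{Fresnel integrals}

For $\phi\in\mathcal S(\R^n)$ and $R>0$ we set
\begin{equation}\label{eq:phiR}
 \phi_R(x):=i^d\Bigl(\frac R\pi\Bigr)^{m+2}\int_{\R^n}e^{-iRQ(x-y)}\phi(y)\,dy .
\end{equation}

\begin{lemma}\label{lem:fresnel}
We have $\phi_R\to\phi$ in $\mathcal S(\R^n)$ as $R\to\infty$. Moreover,
$|\phi_R(x)|\le\|\widehat\phi\|_{L^1}$ for all $R$ and $x$.
\end{lemma}

\begin{proof}
The Fourier transform of $e^{\mp iRy^2}$ on $\R$ is
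$\sqrt{\pi/R}\,e^{\mp i\pi/4}e^{\pm iz^2/(4R)}$. Since $Q$ has signature
$(p-1,q-1)$ and $n/2=m+2$, we get
$\widehat{\phi_R}=e^{iQ/(4R)}\widehat\phi$. Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:decay}
If $u\in C_0^\infty(C)$, then $\widehat u$ is smooth and
$|\widehat u(z)|\le A(1+|z|)^{-m-1}$.
\end{lemma}

\begin{proof}
As $u\,d\mu$ is a compactly supported measure, $\widehat u$ is smooth and
bounded. So let $|z|\ge1$. Extend $u$ to
$\phi\in C_0^\infty(\R^n\setminus\{0\})$, supported in $\{|y|\le b\}$. Fourier
inversion in the variable $\sigma=Q(y)$ gives
\[
 \widehat u(z)=\frac1{2\pi}\int_{-\infty}^\infty I(\tau,z)\,d\tau,\qquad
 I(\tau,z):=\int_{\R^n}e^{-i(\tau Q(y)+\langle y,z\rangle)}\phi(y)\,dy .
\]
For $\tau>0$, completing the square gives
$|I(\tau,z)|=(\pi/\tau)^{m+2}|\phi_\tau(-z^*/(2\tau))|$. By Lemma
\ref{lem:fresnel}, and by complex conjugation for $\tau<0$, we obtain
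$|I(\tau,z)|\le A|\tau|^{-m-2}$.

For $|\tau|\le|z|/(4b)$, the gradient $2\tau y^*+z$ of the quadratic phase has
length at least $|z|/2$ on $\supp\phi$, and its derivatives are $O(|z|)$. In
this range, $m+2$ integrations by parts give $|I(\tau,z)|\le A|z|^{-m-2}$.
Thus $|I(\tau,z)|\le A(|\tau|+|z|)^{-m-2}$ for all $\tau$. Integrating in
$\tau$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:line}}

\textbf{Step 1} (convergence). Suppose that a smooth function $g$ on
$\R\setminus\{0\}$ satisfies
\begin{equation}\label{eq:bounds}
 |g(s)|\le\frac A{1+|s|}\quad(s\ne0),\qquad\qquad
 |g'(s)|\le\frac A{s^2}\quad(|s|\ge1).
\end{equation}
One integration by parts on $|s|>T$ shows that $\int_\R e^{is}g(s)\,ds$
exists, and that it differs from the integral over $1/T<|s|<T$ by at most
$6A/T$, for $T\ge1$.

The function $g(s)=\chi(s)\widehat u(-2x/s)$ satisfies \eqref{eq:bounds}
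locally uniformly in $x\in C$. Indeed, Lemma \ref{lem:decay} gives
$|g(s)|\le A(|s|+2|x|)^{-m-1}$, and the bound on $g'$ holds because
$\widehat u$ is smooth. This proves the assertion on convergence.

\medskip\noindent
\textbf{Step 2} (an exact identity). Let $v:=\pi(w_0)u$ and
$\phi\in C_0^\infty(\R^n\setminus\{0\})$. For $x\in C$ we have
\[
 e^{-iRQ(x-y)}=e^{-i\langle x,-2Ry^*\rangle}\,e^{-iRQ(y)} .
\]
Hence, by \eqref{eq:phiR} and the definition of the distribution $\widehat v$,
\[
 \int_Cv\,\phi_R\,d\mu=i^d\Bigl(\frac R\pi\Bigr)^{m+2}
 \int_{\R^n}\widehat v(-2Ry^*)\,e^{-iRQ(y)}\phi(y)\,dy .
\]
Put $s:=-RQ(y)$. The Kelvin formula \eqref{eq:kelvin} at $z=-2Ry^*$ reads
\[
 \widehat v(-2Ry^*)=R^{-m-1}\chi(s)\,\widehat u(-2y/s).
\]
Since $R\,dy=d\mu_{-s/R}(y)\,ds$, all powers of $R$ cancel, and we obtain
\begin{equation}\label{eq:exact}
 \int_Cv\,\phi_R\,d\mu=\frac{i^d}{\pi^{m+2}}\int_\R e^{is}g_{1/R}(s)\,ds ,
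\end{equation}
where, for $\varepsilon\ge0$,
\[
 g_\varepsilon(s):=\chi(s)\,B\Bigl(-\varepsilon s,\frac1s\Bigr),\qquad
 B(\sigma,r):=\int_{Q(y)=\sigma}\widehat u(-2ry)\,\phi(y)\,d\mu_\sigma(y).
\]

\medskip\noindent
\textbf{Step 3} (the limit $R\to\infty$). The function $B$ is smooth on $\R^2$
and vanishes for large $|\sigma|$. By Lemma \ref{lem:decay} it is
$O((1+|r|)^{-m-1})$, so that $|g_\varepsilon(s)|\le A(1+|s|)^{-m-1}$.
Furthermore,
\[
 g_\varepsilon'(s)=\frac{\chi(s)}s\,
 \bigl(\sigma\partial_\sigma B-r\partial_rB-(m+1)B\bigr)
 \Big|_{(\sigma,r)=(-\varepsilon s,\,1/s)},
\]
and the expression in parentheses is bounded on $\{|r|\le1\}$. Thus
$g_\varepsilon$ satisfies \eqref{eq:bounds} with $A$ independent of
$\varepsilon\ge0$. Also $g_\varepsilon\to g_0$ uniformly on $1/T\le|s|\le T$
as $\varepsilon\to0$. By Step 1, the integral on the right of
\eqref{eq:exact} therefore tends to
\[
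 \int_\R e^{is}g_0(s)\,ds=\int_C\phi(x)
 \Bigl(\int_\R e^{is}\chi(s)\,\widehat u(-2x/s)\,ds\Bigr)d\mu(x).
\]
Here the locally uniform convergence in $x$ allows us to exchange the
integrals. The left side of \eqref{eq:exact} tends to $\int_Cv\,\phi\,d\mu$ by
Lemma \ref{lem:fresnel}. As $\phi$ is arbitrary, \eqref{eq:line} follows.
\qed

\section{Main theorem}\label{sec:main}

\subsection{Result of this section}

For $u\in C_0^\infty(C)$ and $x\in C$, the Radon transform
\[
 \mathcal Ru(x,t):=\int_Cu(y)\,\delta(t-\langle x,y\rangle)\,d\mu(y)
\]
is the push-forward of the measure $u\,d\mu$ by $y\mapsto\langle x,y\rangle$.
As in \cite[\S5.2]{KM}, the integral against $K$ is defined by
\begin{equation}\label{eq:defK}
 \int_CK(x,y)u(y)\,d\mu(y):=c_{p,q}\int_\R\Phi_{p,q}(t)\,\mathcal Ru(x,t)\,dt .
\end{equation}
We shall see that $\Phi_{p,q}\in H^{-m}_{\loc}(\R)$ and that
$\mathcal Ru(x,\cdot)$ is a compactly supported element of $H^m(\R)$. The
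right side of \eqref{eq:defK} is the duality of these two spaces, that is, the
continuous extension of the pairing of $\Phi_{p,q}$ with test functions.

\begin{theorem}\label{thm:main}
Let $p,q\ge2$ with $p+q\ge6$ even. For all $u\in C_0^\infty(C)$ and $x\in C$,
the integral \eqref{eq:defK} is well defined, and
\[
 \pi(w_0)u(x)=\int_CK(x,y)u(y)\,d\mu(y).
\]
Thus $K$ is the Schwartz kernel of $\pi(w_0)$. The transform \eqref{eq:defK}
has a unique continuous extension $\mathcal F_C$ to $L^2(C)$, and
$\mathcal F_C=\pi(w_0)$.
\end{theorem}

Since $\pi$ is unitary and $w_0^2=1$, we recover the following result of
\cite{KM}.

\begin{corollary}[Plancherel and inversion formulas]
The operator $\mathcal F_C$ is unitary on $L^2(C)$, and
$\mathcal F_C^{-1}=\mathcal F_C$.
\end{corollary}

\subsection{Regularity of the Radon transform}

Fix $u\in C_0^\infty(C)$ and $x\in C$, and write $\rho:=\mathcal Ru(x,\cdot)$.
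By definition, $\rho$ has compact support and
\begin{equation}\label{eq:slice}
 \widehat\rho(r)=\widehat u(rx)\qquad(r\in\R).
\end{equation}

\begin{lemma}\label{lem:radon}
{\upshape 1)} $\rho\in H^m(\R)$.

{\upshape 2)} If $\min(p,q)=2$, then $\rho^{(j)}(0)=0$ for $0\le j\le m-1$.
\end{lemma}

\begin{proof}
1) By \eqref{eq:slice} and Lemma \ref{lem:decay},
$(1+|r|)^m\widehat\rho(r)$ is square integrable.

2) Let $m\ge1$, so that $\rho$ is of class $C^{m-1}$ by 1). Suppose $q=2$; the
case $p=2$ is symmetric. Then $C$ has the two components $\{y_n>0\}$ and
$\{y_n<0\}$, and by linearity we may assume that $u$ is supported in one of
them. By the Cauchy--Schwarz inequality, $\langle x,y\rangle$ either vanishes
or has the sign of $x_ny_n$. Hence $\rho$ vanishes on one side of the origin,
and so do its continuous derivatives.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Put $\Theta_j:=\Psi_j^+$ if $p$ is even, and $\Theta_j:=\Psi_j$ if $p$ is odd.
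By Lemma \ref{lem:rec} in the Appendix, $\Theta_0\in L^2_{\loc}(\R)$ and
$\Theta_m=(-\frac12\frac d{dt})^m\Theta_0$. Hence $\Theta_m\in H^{-m}_{\loc}(\R)$.

If $p,q>2$, then $\Phi_{p,q}=\Theta_m$. If $\min(p,q)=2$, then $p$ is even and
$\Phi_{p,q}$ is locally bounded. In that case $\Phi_{p,q}$ differs from
$\Theta_m$ by the delta terms in \eqref{eq:Psi+}, which annihilate $\rho$ by
Lemma \ref{lem:radon} 2). In all cases, therefore, \eqref{eq:defK} is well
defined, and
\begin{equation}\label{eq:reduce}
 \int_CK(x,y)u(y)\,d\mu(y)=\frac{c_{p,q}}{2^m}\int_\R\Theta_0(t)\rho^{(m)}(t)\,dt .
\end{equation}

We now compute the right side of \eqref{eq:line}. By \eqref{eq:slice} and $m$
integrations by parts,
\[
 \widehat u\Bigl(-\frac{2x}s\Bigr)=\int_\R e^{2it/s}\rho(t)\,dt
 =\Bigl(\frac{is}2\Bigr)^m\int_\R e^{2it/s}\rho^{(m)}(t)\,dt .
\]
Since $d+m=p-3$, we have $s^m\chi(s)=(\sgn s)^{p-1}/|s|$. Theorem
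\ref{thm:line} and Fubini's theorem on $1/T<|s|<T$ now give
\begin{equation}\label{eq:last}
 \pi(w_0)u(x)=\frac1{2^m\pi^{m+2}}\lim_{T\to\infty}\int_\R
 i^{p-3}\Bigl(\kappa_T(t)+(-1)^{p-1}\overline{\kappa_T(t)}\Bigr)\rho^{(m)}(t)\,dt,
\end{equation}
where
\begin{equation}\label{eq:kappa}
 \kappa_T(t):=\int_{1/T}^Te^{i(s+2t/s)}\,\frac{ds}s .
\end{equation}
By Lemma \ref{lem:MS} in the Appendix, $\kappa_T\to\pi(i\Psi_0^+-\Psi_0)$ in
$L^2_{\loc}(\R)$. As $\Psi_0^+$ and $\Psi_0$ are real, it follows that
\[
 i^{p-3}\bigl(\kappa_T+(-1)^{p-1}\overline{\kappa_T}\bigr)\longrightarrow
 \begin{cases}
 2\pi(-1)^{\frac{p-2}2}\,\Psi_0^+&(p\text{ even}),\\[.5ex]
 2\pi(-1)^{\frac{p-1}2}\,\Psi_0&(p\text{ odd}).
 \end{cases}
\]
For either parity, the limit is
$2\pi(-1)^{(p-1)(p+2)/2}\,\Theta_0=\pi^{m+2}c_{p,q}\Theta_0$. The function
$\rho^{(m)}$ is square integrable with compact support, so we may pass to the
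limit in \eqref{eq:last}. The result is the right side of \eqref{eq:reduce}.
This proves the formula. The last assertions follow because $\pi(w_0)$ is
unitary and $C_0^\infty(C)$ is dense in $L^2(C)$.
\qed

\section{Appendix: Bessel distributions}

We use three groups of classical formulas; see \cite[Chapters III and VI]{Wa}
or \cite[Chapter 10]{DLMF}. In all of them $a>0$.
\begin{enumerate}
\item[\textbf{B1}] $(a^{-m}Z_m(a))'=-a^{-m}Z_{m+1}(a)$ for $Z=Y$ and $Z=K$.
\item[\textbf{B2}] Let $j_m(t):=\sum_{l\ge0}\frac{(-2t)^l}{l!\,(m+l)!}$ and
$e(t):=\sum_{l\ge0}\frac{\Gamma'(l+1)}{(l!)^3}(-2t)^l$. With $t=a^2/8$, we have
$(a/2)^{-m}J_m(a)=j_m(t)$ and
\[
 \tfrac\pi2Y_0(a)=j_0(t)\log\tfrac a2-e(t),\qquad
 -K_0(a)=j_0(-t)\log\tfrac a2-e(-t).
\]
\item[\textbf{B3}] (Mehler--Sonine integrals \cite[10.9.9, 10.32.6]{DLMF}) As
improper integrals,
\[
 \int_{-\infty}^\infty e^{ia\cosh\theta}d\theta=\pi\bigl(iJ_0(a)-Y_0(a)\bigr),
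 \qquad\int_{-\infty}^\infty e^{ia\sinh\theta}d\theta=2K_0(a).
\]
\end{enumerate}

\begin{lemma}\label{lem:rec}
Let $D:=-\frac12\frac d{dt}$. Then $\Psi_0^+$ and $\Psi_0$ lie in
$L^2_{\loc}(\R)$, and for all $m\ge0$ we have $\Psi_m^+=D^m\Psi_0^+$ and
$\Psi_m=D^m\Psi_0$ as distributions on $\R$.
\end{lemma}

\begin{proof}
We have $Dj_m=j_{m+1}$ and $j_m(0)=1/m!$. By \textbf{B2},
$\Phi_m^+=j_m\mathbf 1_{t>0}$, which is locally bounded. Hence
$D\Phi_m^+=\Phi_{m+1}^+-\frac1{2\,m!}\delta$. Moreover, $D$ sends the $k$-th
term of the sum in \eqref{eq:Psi+} to the $(k+1)$-st term of the corresponding
sum for $m+1$. Thus $D\Psi_m^+=\Psi_{m+1}^+$.

Again by \textbf{B2}, $\Psi_0(t)=\frac1\pi j_0(t)\log|2t|-\frac2\pi e(t)$, which
lies in $L^2_{\loc}(\R)$. We have $(\log|2t|)'=t^{-1}$ and
$Dt^{-k}=\frac k2t^{-k-1}$, and $(j_m(t)-\frac1{m!})\,t^{-1}$ is an entire
function. Induction on $m$ therefore gives
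\[
 D^m\Psi_0=\frac1\pi j_m(t)\log|2t|
 -\frac1\pi\sum_{k=1}^m\frac{(k-1)!}{2^k(m-k)!}\,t^{-k}+(\text{an entire function}).
\]
So $D^m\Psi_0$ satisfies \eqref{eq:Psireg}. For $t\neq0$ and $a=2\sqrt{2|t|}$ we
have $D=-(\sgn t)\frac2a\frac d{da}$, so $D^m\Psi_0$ satisfies \eqref{eq:Psi} by
\textbf{B1}. These two conditions determine $\Psi_m$.
\end{proof}

\begin{lemma}\label{lem:MS}
As $T\to\infty$, the function $\kappa_T$ in \eqref{eq:kappa} tends to
$\pi(i\Psi_0^+-\Psi_0)$ in $L^2_{\loc}(\R)$.
\end{lemma}

\begin{proof}
Split the integral at $s=1$, and put $r=1/s$ in the lower part:
\[
 \kappa_T(t)=\int_1^Te^{is}e^{2it/s}\,\frac{ds}s
 +\int_1^Te^{2itr}\,\frac{e^{i/r}}r\,dr .
\]
The first term converges locally uniformly in $t$, because
$\int_1^\infty e^{is}ds/s$ converges and $|e^{2it/s}-1|\le2|t|/s$. The second
converges in $L^2(\R)$ by Plancherel's theorem. So it suffices to identify
the pointwise limit for $t\ne0$.

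Put $a=2\sqrt{2|t|}$ and $s=\frac a2e^\theta$. Then $ds/s=d\theta$, and $s+2t/s$
equals $a\cosh\theta$ if $t>0$ and $a\sinh\theta$ if $t<0$. By \textbf{B3}, the
limit is $\pi(iJ_0(a)-Y_0(a))$ for $t>0$ and $2K_0(a)$ for $t<0$. In both
cases this is $\pi(i\Psi_0^+(t)-\Psi_0(t))$.
\end{proof}

\end{document}
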